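\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\ot}{\otimes}
\newcommand{\bt}{\boxtimes}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rev}[1]{\overline{\cM_{#1}}}
\newcommand{\Vect}{\operatorname{Vec}}
\newcommand{\Rep}{\operatorname{Rep}}

\title{Reverse Module Categories via Free Fermions\\ and Tensor Powers\thanks{MSC Primary 17B69, 18M20}}
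\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dong, Li, Ren and Wang realized the reverse module categories of the affine
vertex operator algebras of types $ABCDE$ at positive integral levels, and of
related Virasoro, $W$- and parafermion algebras. They also showed that
realizability passes to cosets, tensor products, extensions and equivariant
orbifolds. We give a simpler proof of these results. One inequality for
conformal weights in a fermionic Fock space treats all classical types and all
levels, without branching rules. The orbifold theorem is obtained from a tensor
power, without the reconstruction theorem for twisted group doubles.
\end{abstract}

\section{Introduction}

The modules of a sufficiently regular vertex operator algebra $V$ form a modular
tensor category $\cM_V$ \cite{Hu}. Replacing the braiding $c_{X,Y}$ by
$c_{Y,X}^{-1}$ gives a second modular tensor category $\rev{V}$. Dong, Ng and Ren
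\cite{DNR} conjectured that it too comes from a vertex operator algebra. We call
$\rev{V}$ \emph{realizable} if
\[
\rev{V}\simeq\cM_U
\]
as braided categories for some strongly regular $U$ (see Section 2). By
\cite{DNR}, such an equivalence exists exactly when $V$ and $U$ are mutual
commutants in a holomorphic extension of $V\ot U$.

Lattice vertex operator algebras were treated in \cite{DNR}, whose introduction
also announces the affine and Virasoro cases. Bischoff \cite{Bi} settled affine
$\fsl_2$, and Li and Liu \cite{LL} gave another proof of that case by symplectic
level-rank duality. Rayhaun \cite{Ra} discussed cosets in holomorphic theories
for those affine categories which admit no nontrivial condensation. The most
complete results are due to Dong, Li, Ren and Wang \cite{DLRW}. They prove that
realizability is preserved by cosets, tensor products, extensions and equivariant
orbifolds, and that it holds for
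\begin{itemize}
\item the affine vertex operator algebras of types $ABCDE$ at all positive
integral levels, and of types $F_4$, $G_2$ at levels $1$ and $2$;
\item the parafermion algebras attached to these;
\item the discrete series principal $W$-algebras of type $ADE$, and the unitary
Virasoro minimal models.
\end{itemize}
We prove all of these statements, under the same hypotheses, by a shorter route.

The first simplification concerns the classical affine algebras. To realize
$\rev{V}$ it suffices to find a conformal inclusion $V\ot U\subset W$ of strongly
regular algebras, with $\rev{W}$ realizable and $C_W(U)=V$. In \cite{DLRW}, types
$B$ and $C$ are divided into six cases, which draw on the classification of
intermediate subalgebras of conformal embeddings and on several level-rank
dualities. Types $A$ and $D$ are deduced there from the theory of $W$-algebras.
We instead compare two numbers. A highest weight vector of weight $\lambda$ in
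$C_W(U)$ has the Sugawara conformal weight $h_\lambda$. If $W$ is built from free
fermions, then counting fermions gives
\[
h_\lambda\ \ge\ \tfrac12\sum_i|\lambda_i| .
\]
In every classical type this forces $\lambda=0$, apart from one orthogonal weight,
and a sign change removes the single vector responsible for it. This proves all
classical cases at once (Theorem \ref{thm:classical}).

The second simplification concerns orbifolds by a finite group $G$. The proof in
\cite{DLRW} compares two minimal modular extensions by the torsor theorem of
\cite{LKW}, and cancels their difference by a holomorphic orbifold with a
prescribed $3$-cocycle. That orbifold is supplied by the reconstruction theorem of
Evans and Gannon \cite{EG}. For nonsolvable $G$ this in turn requires the
regularity of general orbifolds, the subject of the recent preprint \cite{Ri}. We
need none of these three results. The required holomorphic algebra is a tensor
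power of one which the hypotheses already provide (Theorem \ref{thm:orb}).

The general strategy is that of \cite{DNR,DLRW}. Section 3, the induction on the
level in type $ADE$, the level one cases of $F_4$ and $G_2$, and the parafermion
case follow \cite{DLRW}; we include the proofs. As in that paper, type $E$ and
the $W$-algebras rest on the coset theorem of Arakawa, Creutzig and Linshaw
\cite{ACL}. The fermionic embeddings are classical. The commutants which we
compute can also be extracted from level-rank dualities \cite{Ha,JLam,ORS}, and
sign changes of fermions are used in \cite{JLam}. Our point is that an inequality
suffices. The tensor power argument builds on the result of \cite{DNR} that the
classes of holomorphic $G$-orbifolds form a finite group.

Section 2 states the background results. Section 3 deals with commutants and
extensions, and Section 4 with orbifolds. Section 5 contains the weight
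estimates and the applications.

\section{Basics on extensions and orbifolds}

This section fixes notation and lists the general theorems that we quote. No
result of \cite{DLRW} is among them.

A simple vertex operator algebra $V$ of CFT type is \emph{strongly regular} if it
is rational and $C_2$-cofinite, and every irreducible module other than $V$ has
positive conformal weight. Then $V$ is self-dual, since $V'$ has conformal weight
$0$. The dimensions in $\cM_V$ are positive \cite{DLN}, so braided equivalences
between these categories and their reverses preserve twists.

An \emph{extension} of $V$ is a vertex operator algebra containing $V$ with the
same conformal vector; we also call the inclusion \emph{conformal}. If
$V\ot U\subset W$ is a conformal inclusion of algebras of CFT type, we write
$L^U(n)$ for the Virasoro operators of $U$. By \cite{FZ}, the commutant of $U$ is
\begin{equation}\label{eq:comm}
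C_W(U)=\{w\in W\mid u_nw=0\text{ for }u\in U,\ n\ge0\}=\ker L^U(-1).
\end{equation}
It is an extension of $V$, and it depends only on the conformal vector of $U$.

\begin{thm}[\cite{ABD,DLM,HKL,CKM1,CKM2}]\label{thm:ext}
Let $V,U$ be strongly regular.
\begin{enumerate}[label=(\arabic*)]
\item $V\ot U$ is strongly regular, and $\cM_{V\ot U}\simeq\cM_V\bt\cM_U$.
\item Simple extensions $A$ of $V$ correspond to connected \'etale algebras with
trivial twist in $\cM_V$. Every such $A$ is strongly regular, and $\cM_A$ is braided
equivalent to the category $(\cM_V)^0_A$ of local $A$-modules.
\end{enumerate}
\end{thm}

\begin{thm}[{\cite[Section 4]{DNR}; see also \cite{CKM2,Lin}}]\label{thm:mirror}
Let $V,U$ be strongly regular. A braided equivalence $\Phi\colon\rev{V}\to\cM_U$
determines a holomorphic extension
\[
\bigoplus_{X\text{ irreducible}}X\ot\Phi(X)'
\]
of $V\ot U$, in which $V$ and $U$ are each other's commutants. Conversely, every
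holomorphic extension with this property comes from such a $\Phi$.
\end{thm}

As an algebra in $\cM_V\bt\cM_U$, this extension is the image of the unit object
under the right adjoint of the tensor functor
\begin{equation}\label{eq:functor}
\cM_V\bt\cM_U\longrightarrow\cM_V,\qquad (X,Y)\longmapsto X\bt_V\Phi^{-1}(Y);
\end{equation}
see \cite[Lemma 3.5]{DMNO}.

The fixed points of a finite group on a simple vertex operator algebra form a
simple subalgebra \cite{DM}. We use two further facts about orbifolds.

\begin{thm}[\cite{Mi,CM,DRX}]\label{thm:Z2}
Let $\sigma$ be an involution of a strongly regular $V$. If every irreducible
$\sigma$-twisted $V$-module has positive conformal weight, then $V^\sigma$ is
strongly regular.
\end{thm}

\begin{thm}[{\cite[Sections 5--7]{DNR}}]\label{thm:hol}
Let a finite group $G$ act faithfully on a strongly regular holomorphic $K$, with
$K^G$ strongly regular. There are a class $\alpha(K)\in H^3(G,S^1)$ and a braided
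equivalence $\cM_{K^G}\simeq\cZ(\Vect_G^{\alpha(K)})$ with the following
properties.
\begin{enumerate}[label=(\arabic*)]
\item The simple objects supported at $1\in G$ correspond to the irreducible
$K^G$-submodules of $K$. Every other simple object corresponds to a submodule of a
$g$-twisted $K$-module with $g\ne1$.
\item If $K_1,K_2$ both satisfy the hypotheses, then
$\alpha(K_1\ot K_2)=\alpha(K_1)\alpha(K_2)$ for the diagonal action.
\end{enumerate}
\end{thm}

\section{Reverse categories for commutants and extensions}

Here we prove the first three permanence properties, and use them to obtain the
examples from which all others will be built.

\begin{lem}\label{lem:reg}
If $V\ot U\subset W$ is a conformal inclusion of strongly regular vertex operator
algebras, then $C_W(U)$ is strongly regular.
\end{lem}

\begin{proof}
As a $U$-module, $W$ is a direct sum of irreducibles, so positivity of conformal
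weights gives $C_W(U)=\ker L^U(0)$. The operator $L^U(0)$ is semisimple and is
symmetric for the nondegenerate invariant form of $W$. The form is therefore
nondegenerate on $C_W(U)$. Thus $C_W(U)$ is self-dual and of CFT type, hence
simple. It extends $V$, so Theorem \ref{thm:ext}(2) applies.
\end{proof}

\begin{thm}\label{thm:perm}
Let $V,U,W$ be strongly regular.
\begin{enumerate}[label=(\arabic*)]
\item If $V\ot U\subset W$ is conformal and $\rev{W}$ is realizable, then
$\rev{C_W(U)}$ and $\rev{C_W(V)}$ are realizable.
\item If $\rev{V}\simeq\cM_{V_1}$ and $\rev{U}\simeq\cM_{U_1}$ with $V_1,U_1$
strongly regular, then $\rev{V\ot U}\simeq\cM_{V_1\ot U_1}$.
\item If $\Phi\colon\rev{V}\to\cM_U$ is a braided equivalence and $A$ is a simple
extension of $V$, then $\Phi(A)$ is a strongly regular extension of $U$, and
$\rev{A}\simeq\cM_{\Phi(A)}$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) By Theorem \ref{thm:mirror} there are a strongly regular $W_1$ and a
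holomorphic extension $H$ of $W\ot W_1$ with $C_H(W_1)=W$. Put
\[
A=C_W(U)=C_H(U\ot W_1),\qquad B=C_H(A).
\]
Both are strongly regular by Lemma \ref{lem:reg}. Since $B\supset U\ot W_1$, we
have $C_H(B)=A$. Theorem \ref{thm:mirror} gives $\rev{A}\simeq\cM_B$. The other
commutant is treated by exchanging $V$ and $U$.

(2) This follows from Theorem \ref{thm:ext}(1).

(3) Reversing the braiding changes neither the \'etale algebras nor their local
modules. By Theorem \ref{thm:ext}(2), $\Phi(A)$ is a strongly regular extension of
$U$, and
$\rev{A}\simeq(\rev{V})^0_A\simeq(\cM_U)^0_{\Phi(A)}\simeq\cM_{\Phi(A)}$.
\end{proof}

Let $E\neq0$ be a finite-dimensional space with a nondegenerate symmetric bilinear
form. The free fermion superalgebra $F(E)$ is the exterior algebra on the modes
$e(-r)$, where $e\in E$ and $r\in\{\frac12,\frac32,\dots\}$. It is unitary, of
central charge $\frac12\dim E$, and its weight one space is $\fso(E)$. If
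$\dim E=2d$, then $F(E)=V_{\Z^d}$, so the even part $F(E)^+$ is a lattice vertex
operator algebra. If $\dim E$ is odd, then $F(E)^+$ is $L(\frac12,0)$ or an affine
vertex operator algebra of positive integral level \cite{FFR}. In all cases
$F(E)^+$ is strongly regular \cite{DLM}.

\begin{coro}\label{cor:base}
The categories $\rev{V_L}$, for a positive definite even lattice $L$, and
$\rev{F(E)^+}$ are realizable.
\end{coro}

\begin{proof}
As in \cite{DNR}, embed $L$ primitively in a positive definite even unimodular
lattice $\Lambda$ \cite{Ni}. Then $V_L$ and $V_{L^\perp}$ are mutual commutants in
the holomorphic algebra $V_\Lambda$, and Theorem \ref{thm:mirror} applies. This
covers $F(E)^+$ when $\dim E$ is even. When $\dim E$ is odd, $F(E)^+$ is the
commutant of $F(\C)^+$ in $F(E\oplus\C)^+$, and Theorem \ref{thm:perm}(1) applies.
\end{proof}

\section{Reverse categories for orbifolds}

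In this section we construct a holomorphic algebra in which $V^G$ is one of two
mutual commutants. A group of automorphisms of $V$ acts on $\cM_V$ by twisting
modules. This is the action obtained by de-equivariantization, which is used in
\cite{DLRW}; see \cite{Mc}.

\begin{lem}\label{lem:tw}
Let $g\ne1$ be an automorphism of finite order of a simple vertex operator algebra
$V$. Then $L(-1)$ is injective on every weak $g$-twisted $V$-module.
\end{lem}

\begin{proof}
Suppose $L(-1)w=0$, and let $v\ne0$ be an eigenvector of $g$ with eigenvalue
different from $1$. The series $Y(v,z)w$ is truncated from below, involves only
nonintegral powers of $z$, and satisfies $\frac{d}{dz}Y(v,z)w=L(-1)Y(v,z)w$. A
lowest nonzero term would contradict this equation, so $Y(v,z)w=0$. By locality,
$Y(v,z)$ vanishes on the submodule generated by $w$. Since $V$ is simple, $w=0$.
\end{proof}

In particular such a module contains no copy of $V^G$, for a finite group
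$G\ni g$. So the positivity of twisted conformal weights, customarily assumed in
orbifold theory, is automatic when $V^G$ is strongly regular.

\begin{thm}\label{thm:orb}
Let a finite group $G$ act faithfully on $V$ and $U$, and let $V,U,V^G,U^G$ be
strongly regular. Suppose that $\Phi\colon\rev{V}\to\cM_U$ is a $G$-equivariant
braided equivalence, and let $W$ be the associated holomorphic extension of
$V\ot U$. Then $G$ acts on $W$. The algebra $H=W^{\ot(|G|-1)}$ is strongly regular
and holomorphic, $(U\ot H)^G$ is strongly regular, and
\[
\rev{V^G}\simeq\cM_{(U\ot H)^G}.
\]
\end{thm}

\begin{proof}
The tensor functor \eqref{eq:functor} is $G$-equivariant, so its right adjoint
sends the unit object to a $G$-equivariant algebra. In other words, the diagonal
action of $G$ on $V\ot U$ extends to an action on $W$ by automorphisms. Let $G$
act diagonally on all tensor products, and put $K=W\ot H=W^{\ot|G|}$. The algebras
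$W$, $H$, $(W^{\ot j})^G$ and $(U\ot H)^G$ are simple extensions of tensor
products of copies of $V^G$ and $U^G$. They are therefore strongly regular.

Since $|G|$ annihilates $H^3(G,S^1)$, Theorem \ref{thm:hol}(2) gives
$\alpha(K)=\alpha(W)^{|G|}=1$. Thus $\cM_{K^G}\simeq\cZ(\Vect_G)$. The group
algebra $\C[G]$, with its grading and the conjugation action, is a connected
\'etale algebra in $\cZ(\Vect_G)$ with trivial twist \cite{Da}. It is Lagrangian,
as it has dimension $|G|$, and its component at $1\in G$ is the unit object. By
Theorems \ref{thm:ext}(2) and \ref{thm:hol}(1), it gives a holomorphic extension
\[
\widetilde K=K^G\oplus T
\]
of $K^G$, where $T$ is a direct sum of $K^G$-submodules of $g$-twisted $K$-modules
with $g\ne1$.

The inclusion $V^G\ot(U\ot H)^G\subset\widetilde K$ is conformal. As $G$ is
faithful on $V$ and on $U$, Lemma \ref{lem:tw} shows that $L^V(-1)$ and $L^U(-1)$
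are injective on $T$. Hence the commutants of both factors lie in $K^G$. By
\eqref{eq:comm},
\[
C_{\widetilde K}(V^G)=C_K(V)^G=(U\ot H)^G,\qquad
C_{\widetilde K}\big((U\ot H)^G\big)=C_K(U\ot H)^G=V^G .
\]
Theorem \ref{thm:mirror} completes the proof.
\end{proof}

\section{Applications}

We now apply Theorem \ref{thm:perm}(1) to affine vertex operator algebras, first
inside free fermions and then inside tensor products.

For a simple Lie algebra $\g$ and a positive integer $k$, the algebra $L_\g(k,0)$
is strongly regular \cite{FZ,DLM}. Its irreducible modules are the integrable
highest weight modules, whose conformal weights are
\[
h_\lambda=\frac{(\lambda,\lambda+2\rho)}{2(k+h^\vee)} .
\]
Suppose that $V=L_\g(k,0)$ and that $V\ot U\subset W$ is conformal, with $U,W$
strongly regular. Then $L(0)=L^V(0)$ on $C_W(U)$. So every
$\widehat\g$-highest weight vector $v\in C_W(U)$ of weight $\lambda$ satisfies
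\begin{equation}\label{eq:hw}
L(0)v=h_\lambda v .
\end{equation}
If only $\lambda=0$ occurs, then every such $v$ lies in $W_0=\C\one$, and
$C_W(U)=V$.

\begin{thm}\label{thm:classical}
Let $\g$ be $\fsl_n$ $(n\ge2)$, $\fsp_{2n}$ $(n\ge1)$ or $\fso_n$ $(n\ge5)$, and
let $k\ge1$. Then $\rev{L_\g(k,0)}$ is realizable.
\end{thm}

\begin{proof}
Choose an orthogonal space $E$ and a Lie algebra $\g'$ from the following table.
The last two columns are used in Step 3.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c|c}
\g&E&\g'&2\rho_i&\kappa\\ \hline
\fsl_n&(\C^n\ot\C^k)\oplus(\C^n\ot\C^k)^*&\fgl_k&n+1-2i&k+n\\
\fsp_{2n}&\C^{2n}\ot\C^{2k}&\fsp_{2k}&2n+2-2i&2(k+n+1)\\
\fso_n&\C^n\ot\C^k&\fso_k&n-2i&k+n-2
\end{array}
\]

\emph{Step 1: the conformal inclusion.}
The subalgebras $\g,\g'\subset\fso(E)=F(E)_1$ commute and are orthogonal. The
first generates $V=L_\g(k,0)$. Let $U_0$ be generated by $\g'$, with the following
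enlargement when $\g'$ is $\fgl_k$ or $\fso_2$. In those cases $F(E)=V_{\Z^d}$, the
center of $\g'$ is spanned by $\gamma(-1)\one$ with $\gamma=(1,\dots,1)$, and $\g$
and $[\g',\g']$ lie in $\fsl_d$. We adjoin $V_{2\Z\gamma}$, which commutes with the
currents of $\fsl_d$. In every case $U_0$ is a (possibly empty) tensor product of
lattice algebras and affine algebras of positive integral level, so it is strongly
regular. The central charges of $V$ and $U_0$ add up to $\frac12\dim E$:
\begin{gather*}
\frac{k(n^2-1)+n(k^2-1)}{k+n}+1=nk,\qquad
\frac{kn(2n+1)+nk(2k+1)}{k+n+1}=2nk,\\
\frac{kn(n-1)+nk(k-1)}{2(k+n-2)}=\frac{nk}2 .
\end{gather*}
By unitarity, $V\ot U_0\subset F(E)^+$ is conformal.

\emph{Step 2: a sign change.}
Unless $\g=\fso_n$ and $k$ is even, put $W=F(E)^+$ and $U=U_0$. In the remaining
case let $\sigma=\operatorname{diag}(1,\dots,1,-1)\in O(k)$. It acts on $F(E)$,
fixes $V$ pointwise and preserves $U_0$. Put
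\[
W=(F(E)^+)^\sigma=F(\C^n\ot\C^{k-1})^+\ot F(\C^n)^+,\qquad U=U_0^\sigma .
\]
In both cases $V\ot U\subset W$ is conformal, and $\rev{W}$ is realizable by
Corollary \ref{cor:base} and Theorem \ref{thm:perm}(2).

We check that $U_0^\sigma$ is strongly regular. The conformal vector of $U_0$ is
$\frac1{2(n+k-2)}\sum_xx(-1)^2\one$, where $x$ runs over an orthonormal basis of
$\fso_k$ for the form $\frac12\operatorname{tr}(xy)$, and the currents have level
$n$ for this form. Choose the basis to consist of a basis of $\fso_{k-1}$ and $k-1$
vectors with $\sigma x=-x$. On a $\sigma$-twisted module, each of the latter has
half-integral modes, and the degree zero mode of $x(-1)^2\one$ is
$2\sum_{r>0}x(-r)x(r)+n/8$. Hence on the top level of an irreducible twisted module
\[
2(n+k-2)L(0)=\Omega+\frac{n(k-1)}8 ,
\]
where $\Omega$ is the Casimir operator of $\fso_{k-1}$. The top level is
finite-dimensional and $\fso_{k-1}$ is simple or zero, so $\Omega$ has nonnegative
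eigenvalues. The twisted conformal weights are thus positive, and Theorem
\ref{thm:Z2} applies.

\emph{Step 3: the inequality.}
By Theorem \ref{thm:perm}(1), it remains to prove $C_W(U)=V$. Let $v\in C_W(U)$ be
a highest weight vector, and write its weight as
$\lambda=\sum_i\lambda_i\varepsilon_i$ in the standard coordinates. For $\fsl_n$
we use the weight under $\fgl_n$; then $\sum_i\lambda_i=0$, because $\gamma(0)v=0$.
The level condition reads $\lambda_1-\lambda_n\le k$, $\lambda_1\le k$ and
$\lambda_1+\lambda_2\le k$ in the three rows, and each implies $|\lambda_i|\le k$
for all $i$.

Every fermion mode $e(-r)$ with $e$ a weight vector has weight $0$ or
$\pm\varepsilon_i$, and raises the conformal weight by at least $\frac12$. So
\eqref{eq:hw} gives
\begin{equation}\label{eq:key}
\sum_i|\lambda_i|\ \le\ 2h_\lambda
\ =\ \sum_i\lambda_i\,\frac{\lambda_i+2\rho_i}{\kappa}.
\end{equation}
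In the three rows, $|\lambda_i+2\rho_i|$ is at most $k+n-1$, $k+2n$ and $k+n-2i$
respectively. Thus $|\lambda_i+2\rho_i|<\kappa$, except that equality holds when
$\g=\fso_n$, $i=1$ and $\lambda_1=k$. By \eqref{eq:key}, either $\lambda=0$, or
$\g=\fso_n$ and $\lambda=k\varepsilon_1$.

In the second case $h_\lambda=k/2$. So $v$ is made of exactly $k$ fermions, all of
weight $\varepsilon_1$ and mode $-\frac12$. It is therefore a multiple of
\[
(e\ot f_1)(-\tfrac12)\cdots(e\ot f_k)(-\tfrac12)\one ,
\]
where $e\in\C^n$ has weight $\varepsilon_1$ and $f_1,\dots,f_k$ is the standard
basis of $\C^k$. This vector is odd if $k$ is odd, and is negated by $\sigma$ if
$k$ is even. It does not lie in $W$. Hence $\lambda=0$, and $C_W(U)=V$.
\end{proof}

For the exceptional algebras and the $W$-algebras we use diagonal embeddings. A
similar comparison identifies the commutant for every $\g$. Special cases of the
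following lemma are proved in \cite{JLin,JLam,ACL}.

\begin{lem}\label{lem:diag}
Let $\g$ be simple and $a,b\ge1$. Embed $V=L_\g(a+b,0)$ diagonally in
$W=L_\g(a,0)\ot L_\g(b,0)$. If $U$ is strongly regular and $V\ot U\subset W$ is
conformal, then $C_W(U)=V$.
\end{lem}

\begin{proof}
Let $v\in C_W(U)$ be a highest weight vector of weight $\lambda$ and conformal
weight $N$. Write $v=\sum_jv_j$ with $v_j\in L_\g(a,0)_j\ot L_\g(b,0)_{N-j}$. The
first nonzero $v_j$ is killed by $x(m)\ot1$ for all $x\in\g$ and $m>0$. As
$L_\g(a,0)$ is irreducible, this term is $v_0=\one\ot u$. Here $u$ is a
$\g$-highest weight vector of weight $\lambda$ in $L_\g(b,0)_N$. On the unitary
module $L_\g(b,0)$, the Sugawara formula expresses $2(b+h^\vee)L(0)$ as the Casimir
operator of $\g$ plus a positive semidefinite operator. Together with
\eqref{eq:hw}, this gives
\[
\frac{(\lambda,\lambda+2\rho)}{2(b+h^\vee)}\ \le\ N\ =\
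\frac{(\lambda,\lambda+2\rho)}{2(a+b+h^\vee)} .
\]
Since $a>0$, we get $\lambda=0$.
\end{proof}

Let $\g$ be of type $ADE$, let $k\ge1$, and put
$l_k=\frac{k+h^\vee}{k+h^\vee+1}-h^\vee$. By \cite[Main Theorem 1]{ACL}, the
commutant of $L_\g(k+1,0)$ in $L_\g(k,0)\ot L_\g(1,0)$ is the principal $W$-algebra
$\cW_{l_k}(\g)$. This algebra is strongly regular \cite{A1,A2,ACL}. For $\g=\fsl_2$
it is the Virasoro algebra $L(c_k,0)$, where $c_k=1-\frac6{(k+2)(k+3)}$
\cite{GKO}.

For any simple $\g$, the parafermion algebra $K(\g,k)$ is the commutant of the
Cartan currents in $L_\g(k,0)$. It is strongly regular, and
$V_{\sqrt kQ_L}\ot K(\g,k)\subset L_\g(k,0)$ is conformal, where $Q_L$ is the
lattice spanned by the long roots \cite{ALY,DR}.

\begin{thm}\label{thm:main}
Let $\g$ be a simple Lie algebra and $k$ a positive integer.
\begin{enumerate}[label=(\arabic*)]
\item $\rev{L_\g(k,0)}$ is realizable if $\g$ has type $A$, $B$, $C$, $D$ or $E$,
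and also if $\g$ has type $F_4$ or $G_2$ and $k\le2$.
\item $\rev{\cW_{l_k}(\g)}$ is realizable if $\g$ has type $ADE$. In particular,
$\rev{L(c_k,0)}$ is realizable.
\item $\rev{K(\g,k)}$ is realizable whenever $\rev{L_\g(k,0)}$ is.
\end{enumerate}
\end{thm}

\begin{proof}
The classical types in (1) are covered by Theorem \ref{thm:classical}.

In type $ADE$, $L_\g(1,0)$ is a lattice algebra, so Corollary \ref{cor:base}
applies to it. Suppose that $\rev{L_\g(k,0)}$ is realizable. Then so is $\rev{W}$
for $W=L_\g(k,0)\ot L_\g(1,0)$. By Lemma \ref{lem:diag}, $L_\g(k+1,0)$ and
$\cW_{l_k}(\g)$ are mutual commutants in $W$, so both have realizable reverse
categories by Theorem \ref{thm:perm}(1). Induction on $k$ proves (2) and type $E$
in (1).

The inclusion $L_{F_4}(1,0)\ot L_{G_2}(1,0)\subset V_{E_8}$ is conformal
\cite{KS}. Each factor has one nonvacuum irreducible module, of conformal weight
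$\frac35$ and $\frac25$ respectively. By \eqref{eq:hw} the factors are mutual
commutants, which settles level $1$. The coset Virasoro vectors of
$L_\g(2,0)\subset L_\g(1,0)^{\ot2}$ have central charges
\[
\tfrac{52}5-\tfrac{104}{11}=\tfrac{52}{55}=c_8\quad(F_4),\qquad
\tfrac{28}5-\tfrac{14}3=\tfrac{14}{15}=c_7\quad(G_2).
\]
By unitarity they generate $L(c_8,0)$ and $L(c_7,0)$. Lemma \ref{lem:diag} and
Theorem \ref{thm:perm} now settle level $2$.

Finally, $K(\g,k)$ is the commutant of $V_{\sqrt kQ_L}$ in $L_\g(k,0)$, so (3)
follows from Theorem \ref{thm:perm}(1).
\end{proof}

\begin{rem}
Like \cite{DLRW}, we do not treat $F_4$ and $G_2$ at levels $k\ge3$. By Lemma
\ref{lem:diag}, these cases would follow from the strong regularity of the
commutants of $L_\g(k+1,0)$ in $L_\g(k,0)\ot L_\g(1,0)$.
\end{rem}

\end{document}
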